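# Optimal matrix completion with adversarial columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, how many samples are needed and how many adversarial columns can be tolerated in efficient exact matrix completion. Let an $n\times n$, $\mu$-incoherent, rank-$r$ matrix be sampled at the optimal rate $p\gtrsim\mu r\log n/n$. If outlier columns are sampled like the others, the standard convex program tolerates $cn/(\mu r)$ of them. If the adversary also chooses which of their entries are observed, a new algorithm tolerates $cpn/(\mu r)$. Both bounds are optimal. The second closes a gap of $\sqrt{\mu r}\log^3n$ left by Chen, Xu, Caramanis and Sanghavi. Beyond these thresholds, we show that $O(nr\log n)$ samples suffice to complete almost all of any large set of columns of rank $r$ in polynomial time. This needs no incoherence and holds even if 99% of the columns are adversarial.

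## 1. Introduction

### The problem

Let $L\in\mathbb R^{m\times n}$ be a fixed matrix of rank $r\ge1$ with compact SVD $U\Sigma V^T$, and put $N=m+n$. We call $L$ *$\mu$-incoherent* if the rows $u_i$ of $U$ and $v_j$ of $V$ satisfy
$$\|u_i\|\le a:=\sqrt{\mu r/m},\qquad \|v_j\|\le b:=\sqrt{\mu r/n}.$$
We observe $L$ on a set $\Omega$ containing each position independently with probability $p$. An adversary inserts $q$ outlier columns at unknown places. For notation only, we write the resulting matrix as $M=[L,M_o]$, and split other matrices in the same way as $X=[X_h,X_o]$. There are two models.

* **Random positions.** Outlier entries are also observed independently with probability $p$. The adversary chooses their values after seeing $L$ and all sampled positions.
* **Adversarial positions.** The adversary also chooses which outlier entries are observed.

The goal is to recover the honest columns and their span.

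### Previous results

The table gives sufficient conditions for $m=n$, up to constants.

| Result | Sampling rate $p$ | Outlier fraction $q/n$ | Outliers |
|---|---|---|---|
| Xu, Caramanis, Sanghavi [3] | exactly $1$ | $1/(\mu r)$ | arbitrary |
| Zhang, Lin, Zhang [1] | constant | $1/(\mu\log^3n)$ | restricted, see below |
| Chen, Xu, Caramanis, Sanghavi [2] | $\mu r\log^2n/n$ | $p/((\mu r)^{3/2}\log^3n)$ | arbitrary, but independent of $\Omega$ |
| Hariri [5]; Yan et al. [6] | $\mu r\log n/n$ | $0$ | none |
| **Theorem 1** | $\mu r\log n/n$ | $1/(\mu r)$ | random positions |
| **Theorem 2** | $\mu r\log n/n$ | $p/(\mu r)$ | adversarial positions |

Our starting point [1] assumes that the normalized outlier residuals have bounded spectral norm, which excludes colluding outliers. It also imposes incoherence on matrices built from the optimizer. The authors of [2] conjectured that their independence assumption is an artifact of the analysis. Our results need none of these assumptions.

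Without incoherence and without outliers, Kelner et al. [7] complete 99% of the rows and columns of a fixed rank-$r$ matrix from $\tilde O(n^{1+o(1)}r)$ samples. Hardt and Moitra [8] handle a majority of outliers for fully observed data in general position.

### New results

Throughout, $C,c,C_0,c_0,\dots$ are positive absolute constants, and "with high probability" means with probability at least $1-N^{-5}$. We write $Z^i$ and $Z_j$ for rows and columns, and
$$\|Z\|_{\rm row}=\sum_i\|Z^i\|,\qquad \|Z\|_{\rm col}=\sum_j\|Z_j\|.$$
The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. The maps $P_\Omega$ and $P_{\rm obs}$ set to zero the entries outside $\Omega$ and outside the whole observed set. Also $P_U=UU^T$ and $P_V=VV^T$. As usual, we count solving a semidefinite program or computing an SVD as a polynomial-time step.

Theorems 1 and 2 assume that $L$ is $\mu$-incoherent and
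$$p\ge C\,\frac{\mu r\log N}{\min(m,n)}.\tag{1}$$
The first concerns the convex program of [1, 2].

**Theorem 1 (random positions).** Suppose $q\le cn/(\mu r)$. Take any $\lambda$ in the nonempty interval
$$C_0\sqrt{\frac{\mu r}{pn}}\le\lambda\le\frac{c_0}{\sqrt{pq+\log N}}.$$
With high probability, for all outlier values simultaneously, every minimizer of
$$\|X\|_*+\lambda\|P_{\rm obs}(X-M)\|_{\rm col}\tag{2}$$
has $X_h=L$ and has the same column space as $L$.

**Theorem 2 (adversarial positions).** Suppose $q\le cpn/(\mu r)$. The algorithm of Section 5 produces iterates $X^{(t)}$, each in polynomial time. With high probability, for all choices of the adversary and all $t\ge1$,
$$\|X^{(t)}_h-L\|_F\le\sqrt N\,2^{-t}\eta_0,\qquad \|(I-P_U)X^{(t)}\|\le2^{-t}\eta_0,$$
where $\eta_0=6C_0b\|P_{\rm obs}M\|_{\rm col}/p$. No honest column is ever discarded. Every outlier whose observed entries are inconsistent with the column space of $L$ is discarded after finitely many rounds.

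**Both theorems are optimal.** Theorem 2 of [2] treats adversarial positions with $m=n\ge4$ and $\mu r\le n/\log(2n)$. It shows that every algorithm fails to find the column space with probability at least $1/16$ if $p\le\mu r\log(2n)/(2n)$ or $q\ge2pn/(\mu r)$. The sampling rate is necessary even without outliers [4].

For random positions, suppose $m/(\mu r)\ge2$ and $n/(\mu r)$ are integers. Let $L$ have $r$ all-ones diagonal blocks of size $\frac m{\mu r}\times\frac n{\mu r}$ and zeros elsewhere. Let $L'$ be $L$ with its first row negated. Both are $\mu$-incoherent, their column spaces differ, and they differ in only $n/(\mu r)$ columns. Appending those columns of $L'$ to $L$, or those of $L$ to $L'$, gives the same data up to column order. So $q=n/(\mu r)$ outliers cannot be tolerated.

This obstruction affects only one row. If we give up a small fraction of the rows and columns, both the limit on outliers and the need for incoherence disappear.

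**Theorem 3 (any fraction of outliers).** Let $0<\varepsilon<1$, $r\ge1$ and
$$p\ge C\,\frac{r\log N}{\varepsilon^4\min(m,n)}.$$
With high probability, $\Omega$ has the following property for **every** $M\in\mathbb R^{m\times n}$ and every $\eta>0$. Given the entries of $M$ on $\Omega$, the algorithm of Section 6 outputs a matrix $X$ in time polynomial in $N$ and $\log(2+\|P_\Omega M\|/\eta)$. For **every** set $J$ of columns of $M$ of rank at most $r$, one can delete at most $\varepsilon m$ rows and $\varepsilon n$ columns from $[m]\times J$ so that $X-M$ has Frobenius norm at most $\eta$ on what remains.

For example, suppose only 1% of the columns are honest, and take $\varepsilon=10^{-4}$. Then 99% of the honest columns are completed on 99% of the rows. The sample size depends on neither the accuracy nor the condition number, and integer entries are recovered exactly by rounding. Even without outliers, this improves the $n^{1+o(1)}r$ samples of [7] to $O(nr\log n)$, and it allows the matrix to depend on $\Omega$.

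**Scope.** If all columns are observed in a common real orthonormal basis, such as a Fourier or discrete Legendre basis, the theorems apply after a change of basis. We do not treat the column-dependent bases allowed in [1], or additive noise. The power of $\varepsilon$ in Theorem 3 is not optimized, and the algorithm of [7] is much faster than ours.

**Method and credits.** All three theorems rest on one sampling inequality, Lemma 2. It holds uniformly over matrices, so it applies to errors created by an adaptive adversary. Its proof combines sample compression, in the sense of Littlestone and Warmuth, with a level-set decomposition as in [9]. A related greedy descent was recently used for Fourier restricted isometries [10]. The strong convexity of the log-determinant was exploited in [11]. The oracle problem in Section 4 comes from [3]. The algorithm in Section 6 combines the log-det heuristic [12] with a rescaling in the spirit of [8].

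## 2. A uniform sampling inequality

Let $\mathcal K$ be a compact convex set, and let $\varphi_e$ be finitely many linear functionals with $|\varphi_e|\le1$ on $\mathcal K$. Let $f:\mathcal K\to[0,B]$ be continuous with
$$f\Big(\frac{x+y}2\Big)\le\frac{f(x)+f(y)}2-\frac1{32}\max_e\varphi_e(x-y)^2.\tag{3}$$
A *word* is a constraint "$\varphi_e\in J$", where $J\subset[-1,1]$ is a closed dyadic interval. A list of words is *decoded* as the minimizer of $f$ on $\mathcal K$ subject to these constraints, with ties broken by a fixed rule.

**Lemma 1.** For each $x\in\mathcal K$ there are lists $\mathcal L(\sigma)$, $\sigma=\frac12,\frac14,\dots$, with
$$\sum_\sigma\sigma^2|\mathcal L(\sigma)|\le CB,$$
such that $\mathcal L(\sigma)$ uses intervals of length at least $\sigma/2$ and its decoding $x_\sigma$ satisfies $\max_e|\varphi_e(x-x_\sigma)|\le\sigma$.

*Proof.* Start with the empty list and take $\sigma=\frac12,\frac14,\dots$ in turn. Let $x'$ be the current decoding. While some $e$ has $|\varphi_e(x-x')|>\sigma$, append a word $\varphi_e\in J$ that $x$ satisfies, with $|J|=\sigma/2$.

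The new decoding $x''$ has $|\varphi_e(x''-x')|\ge\sigma/2$. The midpoint of $x'$ and $x''$ satisfies the old constraints, so (3) gives $f(x'')\ge f(x')+\sigma^2/64$. If $n_\sigma$ words are added at stage $\sigma$, it follows that $\sum\sigma^2n_\sigma\le64B$. Let $\mathcal L(\sigma)$ be the list at the end of stage $\sigma$, and sum a geometric series. ∎

We use two instances.

**(A)** $\mathcal K$ is a Euclidean unit ball, the $\varphi_e$ are inner products with fixed vectors of norm at most 1, and $f(x)=\|x\|^2$. Here $B=1$.

**(B)** $\mathcal K$ is the set of positive semidefinite $k\times k$ matrices $P$ with diagonal at most 1, the $\varphi_e$ are the entries, and $f(P)=k\log2-\log\det(I+P)$. Hadamard's inequality gives $0\le f\le k$. With $S=I+P$, the second derivative of $f$ in a symmetric direction $\Delta$ is
$$\|S^{-1/2}\Delta S^{-1/2}\|_F^2\ge\frac{\Delta_{ij}^2}{S_{ii}S_{jj}}\ge\frac{\Delta_{ij}^2}4.$$
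This gives (3).

**Lemma 2.** Fix vectors $\bar u_1,\dots,\bar u_m,\bar v_1,\dots,\bar v_n$ of norm at most 1. With probability at least $1-N^{-10}$, the following holds for all matrices of the form
$$Z_{ij}=\langle x_i,y_j\rangle+\langle f_i,\bar v_j\rangle+\langle\bar u_i,g_j\rangle$$
and all weights $w_i\ge\max(\|x_i\|^2,\|f_i\|)$ and $w'_j\ge\max(\|y_j\|^2,\|g_j\|)$:
$$\sum_{i,j}\frac{Z_{ij}^2}{w_i+w_j'}\le\frac Cp\Bigg[\sum_{(i,j)\in\Omega}\frac{Z_{ij}^2}{w_i+w'_j}+\Big(\sum_iw_i+\sum_jw'_j\Big)\log N\Bigg].$$
Here $0/0=0$, and $x_i,y_j$ may have any dimension.

*Proof.* **Normalization.** By homogeneity, assume the weights sum to 1. Put $d_{ij}=\max(w_i,w'_j)$, so that $|Z_{ij}|\le3d_{ij}$. Entries with $d_{ij}<N^{-2}$ contribute at most 9 to the left side.

Raise each weight to at least $N^{-2}$ and round it up to a power of 4. The other terms on the left fall by a factor of at most 8, and the sum over $\Omega$ does not increase. The new weights lie in $[N^{-2},1]$ and sum to at most 6. Using them, put $z_{ij}=|Z_{ij}|/\sqrt{d_{ij}}\le3\sqrt{d_{ij}}$. It suffices to prove
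$$p\sum_{i,j}z_{ij}^2\le C\sum_\Omega z_{ij}^2+C\log N.\tag{4}$$

**Encoding.** A *line* is a row or a column. Let $t$ range over the powers of 2 in $[\frac1{4N},\frac12]$, and call a line *heavy* if its weight exceeds $t^2$. The level-$t$ code consists of four parts.

1. The number $t$, and the names and weights of the heavy lines.
2. For each power of four $\tau\in(t^2,1]$, let $\Lambda_\tau$ be the set of lines of weight at least $\tau$. Include the list $\mathcal L(t/\sqrt\tau)$ from (B) for the Gram matrix of the vectors $x_i/\sqrt{w_i}$ and $y_j/\sqrt{w_j'}$ indexed by $\Lambda_\tau$.
3. For each heavy row, include the list $\mathcal L(t/\sqrt{w_i})$ from (A) for $f_i/w_i$, with functionals $\langle\cdot,\bar v_j\rangle$.
4. For each heavy column, include the corresponding list for $g_j/w'_j$.

Tag each word with the list it belongs to. The code is then a string of some length $k_t\ge1$ over a fixed alphabet of size at most $N^C$. By Lemma 1 and geometric summation,
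$$\sum_tt^2k_t\le C\Big(1+\sum_iw_i+\sum_jw_j'+\sum_\tau\tau|\Lambda_\tau|\Big)\le C'.\tag{5}$$

The code determines each of the three terms of $Z_{ij}$ to within $t\sqrt{d_{ij}}$. For the first term, let $\tau=\min(w_i,w'_j)$. If $\tau>t^2$, part 2 gives error at most $\sqrt{\tau d_{ij}}\cdot t/\sqrt\tau$. Otherwise the estimate 0 has error at most $\sqrt{\tau d_{ij}}\le t\sqrt{d_{ij}}$. For the second term, part 3 gives error at most $t\sqrt{w_i}$ if row $i$ is heavy. Otherwise the estimate 0 has error at most $w_i\le t\sqrt{w_i}$. The third term is symmetric.

Let $\tilde Z_{ij}$ be the sum of the three estimates, and put
$$E_t=\{(i,j):\ d_{ij}>t^2,\ |\tilde Z_{ij}|>4t\sqrt{d_{ij}}\}.$$
This set is determined by the code alone, and
$$\{z_{ij}>7t\}\subset E_t\subset\{z_{ij}>t\}.\tag{6}$$

**Union bound.** A fixed set $E$ satisfies $\mathbb E\,e^{-|E\cap\Omega|}\le e^{-p|E|/2}$. Hence $p|E|\le2|E\cap\Omega|+2s$ except with probability $e^{-s}$. There are at most $N^{Ck}$ codes of length $k$. So with probability at least $1-N^{-10}$, every set $E$ determined by a code of any length $k$ satisfies
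$$p|E|\le2|E\cap\Omega|+C''k\log N.$$

By (6), we have $\sum z_{ij}^2\le C+196\sum_tt^2|E_t|$ and $\sum_tt^2|E_t\cap\Omega|\le\frac43\sum_\Omega z_{ij}^2$. Together with (5), these prove (4). ∎

## 3. Consequences of incoherence

We use two standard facts.

* **Matrix Chernoff [13].** Let $S$ be a sum of independent positive semidefinite $r\times r$ matrices of norm at most $R$, with $\mathbb ES=p'I$. Then $\frac23p'I\preceq S\preceq2p'I$ except with probability $2re^{-p'/(18R)}$.
* **Negative association [14].** Suppose a family of $0/1$ variables is split into independent groups, and at most one variable in each group equals 1. Then the family is negatively associated. In particular, for decreasing events that depend on disjoint sets of variables, the probability that all occur is at most the product of their probabilities.

For $Z\in\mathbb R^{m\times n}$, define
$$Z^\perp=(I-P_U)Z(I-P_V),\qquad D(Z)=\|Z^\perp\|_*+\lambda\|P_\Omega Z\|_{\rm col},$$
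$$\zeta(Z)=\min_{Z=Z'+Z''}\big(a\|Z'\|_{\rm row}+b\|Z''\|_{\rm col}\big).$$
By duality, $\zeta(Z)$ is the maximum of $\langle F,Z\rangle$ over all $F$ with row norms at most $a$ and column norms at most $b$.

**Lemma 3.** There is a constant $C_0\ge5$ such that, under (1), the following hold with probability at least $1-3N^{-10}$, for all $\lambda\ge C_0b/\sqrt p$ and all $Z$.

(a) $\zeta(Z)\le D(Z)/4$.

(b) $|\langle A,ZV\rangle|\le6D(Z)$ whenever $\|A\|_F\le1$ and all rows of $A$ have norm at most $\sqrt p$. In particular, $\|ZV\|\le6D(Z)/\sqrt p$.

*Proof of (a).* Take an optimal decomposition $Z=Z'+Z''$, and write $\zeta=\zeta(Z)$ and $K=D(Z)+2\zeta$. Then
$$Z=Z^0+Z'P_V+P_UZ'',\qquad Z^0=Z^\perp+P_UZ'(I-P_V)+(I-P_U)Z''P_V.$$
Since $\|P_UZ'\|_*\le a\|Z'\|_{\rm row}$ and $\|Z''P_V\|_*\le b\|Z''\|_{\rm col}$, we have $\|Z^0\|_*\le\|Z^\perp\|_*+\zeta$. Factor $Z^0_{ij}=\langle x_i,y_j\rangle$ with
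$$\sum_i\|x_i\|^2=\tfrac ba\|Z^0\|_*,\qquad\sum_j\|y_j\|^2=\tfrac ab\|Z^0\|_*.$$

We apply Lemma 2 with $\bar u_i=u_i/a$ and $\bar v_j=v_j/b$. Take $f_i$ to be row $i$ of $bZ'V$, take $g_j=aU^TZ''_j$, and set
$$w_i=\|x_i\|^2+\|f_i\|,\qquad w'_j=\|y_j\|^2+\|g_j\|+\tfrac ab\lambda\|(P_\Omega Z)_j\|.$$
Then
$$\sum_i w_i\le\tfrac baK,\qquad\sum_j w'_j\le\tfrac abK,\qquad\sum_\Omega\frac{Z_{ij}^2}{w_i+w_j'}\le\frac b{a\lambda}\|P_\Omega Z\|_{\rm col}\le\frac{bK}{a\lambda^2}.$$
Every $F$ in the dual description of $\zeta$ has $\sum F_{ij}^2(w_i+w'_j)\le2abK$. By Cauchy–Schwarz and Lemma 2,
$$\zeta^2\le2CK^2\Big[\frac{b^2}{p\lambda^2}+\frac{(a^2+b^2)\log N}p\Big]\le\frac{K^2}{36},$$
provided $C_0$ and the constant in (1) are large. Thus $6\zeta\le D(Z)+2\zeta$.

*Proof of (b).* Let $S_j$ be the set of observed rows of column $j$, and let $U_{S_j}$ be the corresponding submatrix of $U$. By matrix Chernoff, except with probability $N^{-10}$,
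$$\|U_{S_j}\|^2\le2p\quad\text{for all }j.\tag{7}$$

Put $s=\lceil1/(4p)\rceil$. We claim that, except with probability $N^{-10}$, every set $J$ of at most $s$ rows admits **disjoint** column sets $T_i$, $i\in J$, with
$$\{i\}\times T_i\subset\Omega,\qquad\Sigma_i:=\sum_{j\in T_i}v_jv_j^T\succeq\tfrac p2I.\tag{8}$$

Fix $J$. Call column $j$ *private* to $i\in J$ if $S_j\cap J=\{i\}$. This has probability $p(1-p)^{|J|-1}\ge3p/4$. By matrix Chernoff, the private columns of a given $i$ fail (8) with probability at most $N^{-20}$. By negative association, they fail for all $i\in J$ with probability at most $N^{-20|J|}$.

A union bound shows that every nonempty $J$ of size at most $s$ contains a row whose private columns satisfy (8). Give that row its private columns, remove it from $J$, and repeat. The resulting sets are disjoint, which proves the claim.

Now sort the rows of $A$ by decreasing norm, split them into consecutive groups of $s$, and apply the claim to each group. Each column is used at most once per group. The largest squared row norm in a group is at most the average over the preceding group. Hence
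$$\sum_{i:\,j\in T_i}\|A^i\|^2\le p+1/s\le5p\quad\text{for every }j.$$

Define $G_{ij}=\langle A^i,\Sigma_i^{-1}v_j\rangle$ for $j\in T_i$, and $G_{ij}=0$ otherwise. Then $G$ is supported on $\Omega$ and $GV=A$. Moreover $\|G^i\|^2\le2\|A^i\|^2/p$ and $|G_{ij}|\le2b\|A^i\|/p$. Therefore
$$\|Gx\|^2\le\sum_i\|G^i\|^2\sum_{j\in T_i}x_j^2\le10\|x\|^2,\qquad\|G_j\|^2\le20b^2/p\le\lambda^2.$$

The matrix $F=P_UG(I-P_V)$ has row norms at most $\sqrt{10}\,a$. By (7), its column norms are at most $(\sqrt{40}+\sqrt{10})b\le10b$. Finally,
$$\langle A,ZV\rangle=\langle G,Z\rangle-\langle G,Z^\perp\rangle-\langle F,Z\rangle,$$
and this is at most $\sqrt{10}\,D(Z)+10\zeta(Z)\le6D(Z)$ in absolute value. For the last assertion, take $A=\sqrt p\,xy^T$ with unit vectors $x,y$. ∎

**A subgradient bound.** Suppose all columns of $\bar X=[L,\bar X_o]$ lie in the column space of $L$. Write $\bar X=UY$ and
$$Q=Y^T(YY^T)^{-1/2}=\begin{bmatrix}Q_h\\Q_o\end{bmatrix}.$$
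Then $Q$ has orthonormal columns, and $Q_h=VR$ for an $r\times r$ matrix $R$ with $\|R\|\le1$.

For a perturbation $[Z,E]$, put $\Gamma=(I-P_U)[Z,E](I-QQ^T)$. The usual subgradient inequality says that the nuclear norm increases by at least $\langle UQ^T,[Z,E]\rangle+\|\Gamma\|_*$. The matrix $UQ_h^T$ has row norms at most $a$ and column norms at most $b$. So Lemma 3(a) gives
$$\|\bar X+[Z,E]\|_*-\|\bar X\|_*\ge\|\Gamma\|_*-\tfrac14D(Z)+\langle UQ_o^T,E\rangle.\tag{9}$$
Also $Z^\perp=\Gamma_h(I-P_V)$, so
$$\|\Gamma\|_*\ge\|Z^\perp\|_*.\tag{10}$$

## 4. Proof of Theorem 1

The interval for $\lambda$ is nonempty because $qb^2$ and $b^2\log N/p$ are small. With high probability, Lemma 3 holds, (7) also holds for the outlier columns, and every row is observed in at most $d=2pq+C\log N$ outlier columns. We choose $c_0$ so that $\theta:=\lambda\sqrt d\le1/64$. The rest of the proof is deterministic.

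**The oracle solution.** Let $\bar X$ minimize (2) among matrices $[L,\bar X_o]$ whose columns lie in the column space of $L$. Define $Y,Q,R$ as above. The nuclear norm is differentiable at the full-row-rank matrix $Y$, with gradient $Q^T$.

Optimality therefore gives a subgradient $-H$ of the outlier penalty at $\bar X_o$ such that $U^TH=Q_o^T$. The matrix $H$ is supported on the observed outlier entries, and its columns have norm at most $\lambda$. Each row of $H$ has at most $d$ nonzero entries, so Cauchy–Schwarz gives $\|H\|\le\theta$.

By (7), the rows of $Q_o$ have norm at most $\lambda\sqrt{2p}$. Hence $\|Q_o\|_F^2\le\theta^2\le\frac12$. Since $R^TR=I-Q_o^TQ_o$, we get $\|R^{-1}\|\le\sqrt2$.

**Comparison.** Let $X=\bar X+[Z,E]$ be arbitrary, and put $D'=\|\Gamma\|_*+\lambda\|P_\Omega Z\|_{\rm col}$. By (10), $D'\ge D(Z)$. By (9) and $UQ_o^T=P_UH$, the objective at $X$ exceeds the objective at $\bar X$ by at least
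$$\tfrac34D'-\langle H,(I-P_U)E\rangle.\tag{11}$$

Let $T=VR^{-T}Q_o^T$ and $B=\begin{bmatrix}-T\\I\end{bmatrix}$. Then $Q^TB=0$ and $\|B\|\le\sqrt2$. Consequently
$$(I-P_U)E=\Gamma B+(I-P_U)ZT,\tag{12}$$
and so
$$\langle H,(I-P_U)E\rangle=\langle H,\Gamma B\rangle+\langle A,ZV\rangle,\qquad A=(I-P_U)HQ_oR^{-1}.$$

The first term is at most $\sqrt2\,\theta\|\Gamma\|_*$. For the second, note that $\|A\|_F\le\|HQ_oR^{-1}\|_F\le\theta$. Since $a\le\sqrt p$, each row of $A$ has norm at most
$$\sqrt2\cdot d\lambda\cdot\lambda\sqrt{2p}+a\theta\le2\theta\sqrt p.$$
Lemma 3(b) bounds the second term by $12\theta D(Z)$. Thus (11) is at least $(\frac34-14\theta)D'\ge D'/2$.

Every minimizer therefore has $D'=0$. Lemma 3(a) then gives $Z=0$, and (12) gives $(I-P_U)E=0$. ∎

## 5. Proof of Theorem 2

An adversary who chooses positions can violate (7) and give its columns too much leverage. We prevent this by using the previous iterate to limit the values that each column may take.

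**Algorithm.** Put $\lambda=C_0b/\sqrt p$. Start from $X=0$ and $\eta=\eta_0$. Each round has three steps.

1. For every remaining column $j$, form the compact convex set
$$\mathcal C_j=\{y=Xx+e:\ \|x\|\le b,\ \|e\|\le b\eta,\ y\text{ agrees with the observed entries of }M_j\}.$$
Discard the column if $\mathcal C_j$ is empty.
2. Over matrices indexed by the remaining columns, find a minimizer $X^+$ of
$$\Psi(W)=\|W\|_*+\lambda\sum_j\operatorname{dist}(W_j,\mathcal C_j).$$
3. Replace $(X,\eta)$ by $(X^+,\eta/2)$.

We work on the event of Lemma 3 and prove the invariant
$$\|(X_h-L)V\|\le\eta,\qquad\|X-LB\|\le\eta\ \text{ for some }B\text{ with }\|B\|\le2.\tag{13}$$
It holds initially with $B=0$, because Lemma 3(b) gives $\|L\|=\|LV\|\le6D(L)/\sqrt p\le\eta_0$. Assume it holds at the start of a round.

**Honest columns survive.** We have $L_j=X_hVv_j-(X_h-L)Vv_j$, so $L_j\in\mathcal C_j$.

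**Surviving outliers are nearly honest.** By (13), every point of every $\mathcal C_j$ has the form
$$Lx+e,\qquad\|x\|\le2b,\quad\|e\|\le2b\eta.\tag{14}$$
For each surviving outlier, write the point of $\mathcal C_j$ nearest to $X^+_j$ in this form, as $LT_j+e_j$. Let $T$ have columns $T_j$, and put $\bar X=L[I,T]$. Since $qb^2$ is small, $\|[I,T]\|\le2$. For this $\bar X$ we have $Q_o=T^TQ_h$, whose rows have norm at most $2b\le\lambda/2$.

Write $X^+=\bar X+[Z,E]$. Then
$$\Psi(\bar X)\le\|\bar X\|_*+2\lambda qb\eta,$$
$$\Psi(X^+)\ge\|X^+\|_*+\lambda\|P_\Omega Z\|_{\rm col}+\lambda\|E\|_{\rm col}-2\lambda qb\eta.$$
Combining $\Psi(X^+)\le\Psi(\bar X)$ with (9) and (10) gives $\frac34D(Z)+\frac\lambda2\|E\|_{\rm col}\le4\lambda qb\eta$. Hence
$$D(Z)+\lambda\|E\|_{\rm col}\le\sqrt p\,\xi,\qquad\xi:=8C_0\frac{qb^2}p\,\eta.\tag{15}$$
By Lemma 3(b), $\|ZV\|\le6\xi$.

**The second half of the invariant.** Distance functions are 1-Lipschitz. By optimality, the nuclear norm therefore has a subgradient $G$ at $X^+$ whose columns have norm at most $\lambda$. If $X^+=\hat U\hat\Sigma\hat V^T$ is a compact SVD, then $\hat V^T=\hat U^TG$. So the projection $\hat P=\hat V\hat V^T$ has rows of norm at most $\lambda$, and $\|W\hat P\|\le\lambda\|W\|_{\rm col}$ for every $W$.

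Let $Z=Z'+Z''$ attain $\zeta(Z)$. Then
$$Z=Z^\perp+(I-P_U)ZP_V+P_UZ'+P_UZ''.$$
Since $X^+=X^+\hat P$, we obtain
$$\begin{aligned}
\|X^+-L[I,T]\hat P\|&=\|[Z,E]\hat P\|\\
&\le\|Z^\perp\|_*+\|ZV\|+a\|Z'\|_{\rm row}+\lambda\|Z''\|_{\rm col}+\lambda\|E\|_{\rm col}\\
&\le7\xi+(\lambda/b)\zeta(Z)\le(7+C_0)\xi.
\end{aligned}$$
The hypothesis on $q$ says $qb^2/p\le c$. For small $c$, we get $(7+C_0)\xi\le\eta/2$. This proves (13) for the next round, with $B=[I,T]\hat P$.

Finally, $\|Z\|_F\le\zeta(Z)/\min(a,b)\le\sqrt N\,\eta/2$, which is the first error bound. The second follows from (13). By (14), an outlier whose observed part has distance $\delta>0$ from the range of $U_{S_j}$ is discarded once $2b\eta<\delta$. ∎

## 6. Proof of Theorem 3

Here $M$ is an arbitrary $m\times n$ matrix, and the notation of Sections 3–5 is no longer in force. We use only Lemma 2 with $f_i=g_j=0$. Its event depends on $\Omega$ alone.

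### 6.1 The algorithm

For a matrix with compact SVD $Y=\sum_l\sigma_lu_lv_l^T$, put
$$\Phi(Y)=\sum_l\log(1+\sigma_l),\qquad\pi_l=\frac{\sigma_l}{1+\sigma_l},\qquad k=\sum_l\pi_l,$$
$$W_1=\big(I+(YY^T)^{1/2}\big)^{-1/2},\qquad W_2=\big(I+(Y^TY)^{1/2}\big)^{-1/2}.$$
The *leverage* of row $i$ is $\sum_l\pi_lu_l(i)^2$, and that of column $j$ is $\sum_l\pi_lv_l(j)^2$. The row leverages sum to $k$, and so do the column leverages.

Multiply $M$ by $\sqrt r/\eta$, so that the target accuracy becomes $\sqrt r$. Let $k_0=C_1r/\varepsilon$ for a large constant $C_1$. Give each row the *price* $\alpha=24k_0/(\varepsilon m)$, and each column the price $\beta=k_0/n$.

The algorithm maintains nonnegative integer exponents $s_i,t_j$, and a matrix $Y$ that agrees on $\Omega$ with
$$\tilde M=(2^{-s_i-t_j}M_{ij})_{i,j}.$$
A line is *discounted* if its exponent is positive. Start with all exponents zero and $Y=P_\Omega M$. Repeat the following moves until none changes the state.

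1. If a line has leverage above four times its price, halve that line of $Y$ and increase its exponent by one.
2. If a discounted line has leverage below a third of its price, double that line and decrease its exponent by one.
3. Minimize $\|W_1Y'W_2\|_*$, to additive accuracy $\frac12$, over all $Y'$ that agree with $Y$ on $\Omega$. If the value found is at most $k-\frac12$, replace $Y$ by $Y'$.

Output $X=(2^{s_i+t_j}Y_{ij})_{i,j}$.

**Termination.** Consider the nonnegative potential $\Phi(Y)+\alpha\sum s_i+\beta\sum t_j$.

Multiplying column $j$ by $\rho>0$ adds $(\rho^2-1)Y_jY_j^T$ to $S=YY^T$ and preserves its range. The function $\Phi=\operatorname{tr}\log(I+S^{1/2})$ is concave in $S$. Its tangent bound shows that $\Phi$ changes by at most $(\rho^2-1)/2$ times the leverage of the column. The same holds for rows. So moves 1 and 2 lower the potential by at least half the price of the line.

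For move 3, factor $Y'=AB^T$ with $\|W_1A\|_F^2=\|W_2B\|_F^2=\|W_1Y'W_2\|_*$. Horn's product inequality [15, Theorem 3.3.14] gives $\Phi(AB^T)\le\sum_l\log(1+\sigma_l(A)\sigma_l(B))$. Since $(1+xy)^2\le(1+x^2)(1+y^2)$,
$$2\Phi(Y')\le\log\det(I+AA^T)+\log\det(I+BB^T).$$
The tangent bound for $\log\det$ at $W_1^{-2}$ gives
$$\log\det(I+AA^T)\le\Phi(Y)+\|W_1A\|_F^2-k,$$
and similarly for $B$. Thus $\Phi(Y')\le\Phi(Y)+\|W_1Y'W_2\|_*-k$, and move 3 lowers the potential by at least $\frac12$.

Both prices are at least $1/N$. In terms of the original input, the algorithm therefore stops after at most $2N^2\log(1+\sqrt r\|P_\Omega M\|/\eta)$ moves.

**The final state.** From now on, $Y$ and $\tilde M$ denote the final matrices. Summing the column leverages gives $k\le4k_0$. Hence at most $3k/\alpha\le\varepsilon m/2$ rows are discounted.

The minimum in move 3 is at least $k-1$. By duality, there is a matrix $G=W_1OW_2$ supported on $\Omega$, with $\|O\|\le1$ and
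$$\langle G,Y\rangle=\sum_l\pi_l\,u_l^TOv_l\ge k-1.$$
It follows that
$$\|G\|\le1,\qquad\sum_l\pi_l\|O^Tu_l-v_l\|^2\le2.\tag{16}$$

### 6.2 Two lemmas

The first lemma shows that a nearly low-rank matrix that vanishes on $\Omega$ is small outside a few lines.

**Lemma 4.** Suppose $Z$ vanishes on $\Omega$ and is the sum of a matrix of rank at most $\kappa$ and a matrix of nuclear norm at most $\kappa$. Let $0<\theta\le cp/\log N$. One can delete at most $3\kappa/\theta$ rows and at most $3\kappa/\theta$ columns so that the rest of $Z$ has squared Frobenius norm at most $C\kappa\theta\log N/p$.

*Proof.* For $x\in[0,\infty)^m$ and $y\in[0,\infty)^n$, put $\hat Z_{ij}=e^{-x_i-y_j}Z_{ij}$. Choose $x,y$ to minimize the coercive function
$$\|\hat Z\|_*+\theta\Big(\sum_ix_i+\sum_jy_j\Big).$$
Let $w_i$ and $w'_j$ be the diagonal entries of $(\hat Z\hat Z^T)^{1/2}$ and $(\hat Z^T\hat Z)^{1/2}$. Each family sums to $K=\|\hat Z\|_*$.

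The rank of $\hat Z$ does not depend on $x,y$, so the function is smooth. Its derivative in $x_i$ is $\theta-w_i$. Thus $w_i\le\theta$, with equality if $x_i>0$. The same holds for columns.

Apply Lemma 2 with these weights and the balanced SVD factorization of $\hat Z$. It gives
$$\|\hat Z\|_F^2\le C\theta K\log N/p\le K.$$
Scaling lines down increases neither rank nor nuclear norm. Projecting $\hat Z$ onto the column space of its low-rank summand, and onto the orthogonal complement, gives
$$K\le\sqrt\kappa\,\|\hat Z\|_F+\kappa\le\sqrt{\kappa K}+\kappa.$$
So $K\le3\kappa$. Delete the rows with $x_i>0$ and the columns with $y_j>0$. There are at most $K/\theta$ of each, and $Z=\hat Z$ elsewhere. ∎

The second lemma shows that few columns of a low-rank set can be discounted.

**Lemma 5.** Let $J'$ be a set of columns on which $\tilde M$ has rank at most $r$, and let $R$ be a set of rows. Let $h$ be the total leverage of the columns in $J'$, and $\Lambda$ the total leverage of the rows outside $R$. Let $z$ be the Frobenius norm of $Y-\tilde M$ on $R\times J'$. Then
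$$h\le C_2(r+\Lambda+z^2),$$
where $C_2$ does not depend on $C_1$.

*Proof.* Let $P$ and $Q_0$ be the coordinate projections onto $R$ and $J'$. Put $Z=P(Y-\tilde M)Q_0$. Split $Y=Y_++Y_-$ according to whether $\sigma_l>1$ or $\sigma_l\le1$.

On the column space of $Y_+$, the quadratic form $\|(I-P)y\|^2$ has trace at most $2\Lambda$. So that space has a subspace $\mathcal U$ of codimension at most $4\Lambda$ on which $\|y\|^2\le2\|Py\|^2$. Let $Q$ be the orthogonal projection onto
$$\{x:\ Q_0x=x,\ \tilde Mx=0,\ Y_+x\in\mathcal U\}.$$
Then $Q_0-Q$ is a projection of rank at most $r'=r+4\Lambda$, and $PYQ=ZQ$.

Since $\sigma_l^2\le2\pi_l$ when $\sigma_l\le1$, we have $\|Y_-Q\|_F^2\le2h$. Hence
$$\|Y_+Q\|_F^2\le2\|PY_+Q\|_F^2\le4z^2+8h,$$
and
$$B:=\sum_l\sigma_l(1+\sigma_l)\|Qv_l\|^2\le4h+2\|Y_+Q\|_F^2\le20h+8z^2.\tag{17}$$

We now bound $\langle G,YQ\rangle$ from both sides. First,
$$\langle G,YQ\rangle=\sum_l\pi_l\|Qv_l\|^2+\sum_l\sqrt{\pi_l\sigma_l}\,\langle O^Tu_l-v_l,W_2Qv_l\rangle.$$
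The first sum is at least $h-r'$. By (16) and Cauchy–Schwarz, the second has absolute value at most $\sqrt{2B}$.

For the upper bound, $Z$ vanishes on $\Omega$, so $\langle G,Z\rangle=0$. Therefore
$$\langle G,PYQ\rangle=-\langle G,Z(Q_0-Q)\rangle\le\sqrt{r'}\,z.$$
Since $\sigma_l^2=\pi_l\cdot\sigma_l(1+\sigma_l)$, Cauchy–Schwarz also gives
$$\langle G,(I-P)YQ\rangle\le\sum_l\sigma_l\|(I-P)u_l\|\,\|Qv_l\|\le\sqrt{\Lambda B}.$$
Combining these bounds with (17),
$$h\le r'+\sqrt{r'}\,z+(\sqrt\Lambda+\sqrt2)\sqrt{20h+8z^2}.$$
The lemma follows from the AM–GM inequality and $r\ge1$. ∎

### 6.3 Conclusion of the proof

Fix $C_1\ge\max(1,18C_2)$. Let $J$ be any set of columns on which $M$, and hence $\tilde M$, has rank at most $r$. Let $Z$ equal $Y-\tilde M$ on these columns and zero elsewhere. It vanishes on $\Omega$.

The rank of $Y_+$ and the nuclear norm of $Y_-$ are each at most $2k\le8k_0$. So Lemma 4 applies to $Z$ with
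$$\kappa=9k_0,\qquad\theta=\frac{C_3r}{\varepsilon^3\min(m,n)}.$$
Let $R$ and $J'\subset J$ be the rows and columns it retains. Choose $C_3$ large in terms of $C_1$. Then choose the constant in the bound on $p$ large in terms of both, which also ensures $\theta\le cp/\log N$. We obtain three bounds.

* The numbers of deleted rows and of deleted columns are each at most $3\kappa/\theta\le\varepsilon\min(m,n)/2$.
* The deleted rows have total leverage $\Lambda\le4\alpha\cdot3\kappa/\theta\le r$.
* The remaining error satisfies $z^2\le C\kappa\theta\log N/p\le r$.

By Lemma 5, the columns of $J'$ have total leverage at most $3C_2r$. Each discounted column has leverage at least $\beta/3$. So at most $9C_2r/\beta\le\varepsilon n/2$ columns of $J'$ are discounted.

Delete these columns as well, together with the at most $\varepsilon m/2$ discounted rows. In total, at most $\varepsilon m$ rows and $\varepsilon n$ columns have been deleted. On what remains, $X-M=Y-\tilde M$ has Frobenius norm at most $\sqrt r$. This is $\eta$ in the original units. ∎
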